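# Relaxation times distributions for a particle subdiffusing in a periodic potential

Claude

*Autonomous unpublished manuscript*

## Abstract

For a free particle obeying a noninertial generalized Langevin equation with a memory kernel $\propto t^{-\delta}$, $0<\delta<1$, the scattering function is a stretched exponential and has a distribution of relaxation times. The derivation requires Gaussian motion. We solve the problem in a smooth periodic potential of arbitrary shape and height, in any dimension, where the motion is not Gaussian.

A relaxation times distribution still exists. At a fixed wavevector, the scattering function decays with the stretching exponent and the time scale of the *free* particle, once the wavevector is folded into the first Brillouin zone. Outside that zone, we require one Fourier coefficient of the Boltzmann density to be nonzero. For $\delta<1/2$ we also obtain the exact amplitude, which equals one inside the first zone. The tail of the relaxation times distribution follows, with a constant independent of the potential. All these results are proved without expansion in the potential or in the wavevector.

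**Keywords:** Anomalous diffusion; periodic potential; scattering function; relaxation times distributions.

## 1. Introduction

We consider a particle in $\mathbb R^d$ whose position obeys the noninertial generalized Langevin equation
$$\int_0^t\gamma(t-t')\,\dot x(t')\,dt'=-\nabla V(x(t))+F(t).\tag{1.1}$$
The potential $V$ is smooth and periodic. The components of $F$ are independent centred Gaussian noises of covariance $\gamma(|t-t'|)$. We set $k_BT=1$ and absorb the mass into $\gamma$.

Pottier [1] asked which decaying quantities of the free particle can be written as mixtures of exponentials. For $V=0$ and $\gamma(t)=t^{-\delta}/\Gamma(1-\delta)$, with $0<\delta<1$, she showed that the scattering function
$$F_{\rm s}(q,t)=\bigl\langle e^{iq\cdot[x(t)-x(0)]}\bigr\rangle=\exp\Bigl[-\frac{q^2t^\delta}{\Gamma(1+\delta)}\Bigr]\tag{1.2}$$
is such a mixture, with rates following a one-sided stable law. Formula (1.2) is deduced from the mean-squared displacement. This is no longer possible in a periodic potential.

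Without memory, the scattering function in a periodic potential has a Bloch expansion, whose rates depend on the barriers [2,3]. With finitely many memory modes, a central limit theorem is known [4,5], and the scattering function for exponential memory has been computed on a flat surface [6]. For power law memory, Goychuk [7] found numerically that the mean-squared displacement eventually becomes insensitive to the potential, in line with work of Chen and Lebowitz on the quantum problem [8]. Garban [9] proved a similar insensitivity for the scaling limit of a static model, the long-range discrete Gaussian chain at high temperature.

These insensitivity results concern large length scales. They do not determine $F_{\rm s}(q,t)$ at fixed $q$, where it is smaller than any power of $t$. To our knowledge, this decay has not been obtained before. We prove that
$$\ln F_{\rm s}(q,t)=-\frac{k^2t^\delta}{\Gamma(1+\delta)}+o(t^\delta),\tag{1.3}$$
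where $k$ is $q$ folded into the first Brillouin zone. The only condition is the nonvanishing of an explicit structure factor, which is automatic in that zone.

The plan is the following. Section 2 defines the model and states the results. Section 3 introduces a time-dependent representation of the dynamics and derives a bound valid at all times. Section 4 gives the sharp upper bound at large times and the amplitude for $\delta<1/2$. Section 5 gives the lower bound for every $\delta$. The relaxation times distribution is discussed in Section 6, and Section 7 concludes. Three auxiliary results are proved in the Appendices.

## 2. The model and the main results

### 2.1. The noninertial equation of motion

Define the response function $\mu$ by its Laplace transform $\hat\mu(z)=1/[z\hat\gamma(z)]$, and let $\Phi(t)=\int_0^t\mu$. As in [10], we understand Eq. (1.1) in its integrated form:
$$x(t)=x(0)+B(t)-\int_0^t\mu(t-s)\,\nabla V(x(s))\,ds.\tag{2.1}$$
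Here $B$ is the free displacement. Its components are independent centred Gaussian processes with stationary increments and variance $2\Phi(t)$. Since $\nabla V$ is bounded and Lipschitz, Picard iteration gives a unique solution.

Let $\Lambda$ be the lattice of periods and $dx$ the normalized Lebesgue measure on a cell. We take $x(0)$ independent of $B$, with the Boltzmann density $\rho=e^{-V}/\int e^{-V}dx$ in that cell.

We assume that
$$\Phi(t)=\int_0^\infty(1-e^{-\kappa t})\,\nu(d\kappa)<\infty\tag{2.2}$$
for a positive measure $\nu$. For the large time results, we also assume that $\nu$ has a density near the origin, with
$$\frac{d\nu}{d\kappa}\sim\frac{\sin\delta\pi}{\pi}\,\kappa^{-1-\delta}\quad(\kappa\to0),\qquad 0<\delta<1.\tag{2.3}$$
Then $\Phi(t)\sim t^\delta/\Gamma(1+\delta)$ and $\mu(t)\sim t^{\delta-1}/\Gamma(\delta)$ at large times.

For the power law kernel of Eq. (1.2), these equivalences are equalities. The assumptions also cover the Mittag-Leffler kernel of [1] supplemented by any instantaneous friction $\gamma_0>0$, that is, $\hat\gamma(z)=\gamma_0+z^{\delta-1}/[1+(zt_0)^\delta]$. Indeed, $\hat\mu$ is then a Stieltjes function vanishing at infinity [11, Chap. 7], and its jump across the negative axis gives (2.3).

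### 2.2. Statement of the results

Let $\Lambda^*$ be the reciprocal lattice and $\mathcal B$ the closed first Brillouin zone. Given $q$, write
$$q=k+G,\qquad k\in\mathcal B,\quad G\in\Lambda^*.\tag{2.4}$$
This decomposition is unique unless $k$ lies on the boundary of $\mathcal B$. In all cases $|k|={\rm dist}(q,\Lambda^*)$. Define
$$\rho_G=\int\rho(x)\,e^{iG\cdot x}dx,\qquad S(q)=\sum_{G:\ q-G\in\mathcal B}|\rho_G|^2 .\tag{2.5}$$
Thus $S(q)=1$ inside the first zone. For $V=V_0\cos(2\pi x/L)$ with $V_0>0$, one has $|\rho_{2\pi n/L}|=I_n(V_0)/I_0(V_0)$ in terms of modified Bessel functions, so that $S(q)>0$ for all $q$.

Let $\lambda(q)$ be the lowest Bloch eigenvalue of the *memoryless* Smoluchowski operator. It is the infimum of $\int\rho|\nabla f|^2/\int\rho|f|^2$ over functions satisfying
$$f(x+l)=e^{iq\cdot l}f(x),\qquad l\in\Lambda.\tag{2.6}$$
In particular, $\lambda(q)\ge e^{\min V-\max V}k^2$. Finally, set
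$$R(t)=1\ \ (\delta<\tfrac12),\qquad R(t)=\ln t\ \ (\delta=\tfrac12),\qquad R(t)=t^{2\delta-1}\ \ (\delta>\tfrac12).$$
In all three cases $R(t)\ln t=o(t^\delta)$.

**(I) All times.** Under assumption (2.2) alone, $F_{\rm s}(q,\cdot)$ is completely monotonic, and
$$0<F_{\rm s}(q,t)\le e^{-\lambda(q)\Phi(t)},\qquad t\ge0.\tag{2.7}$$

**(II) Large times, $0<\delta<1$.** Assume also (2.3). For every $q$ and all large $t$,
$$\ln F_{\rm s}(q,t)\le-k^2\Phi(t)+CR(t).\tag{2.8}$$
If $S(q)>0$, formula (1.3) holds. If moreover $k$ is in the interior of $\mathcal B$, then
$$\ln F_{\rm s}(q,t)\ge-k^2\Phi(t)-CR(t)\ln t.\tag{2.9}$$

**(III) Exact amplitude, $0<\delta<1/2$.** Under (2.2) and (2.3), for every $q$,
$$\lim_{t\to\infty}e^{k^2\Phi(t)}F_{\rm s}(q,t)=S(q).\tag{2.10}$$

Throughout, $C$ denotes positive constants that may depend on $V$, $\Lambda$, $\nu$ and $q$, but not on time.

### 2.3. The Markovian description

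We represent the memory by Ornstein–Uhlenbeck modes, a standard device [4,7,12]. Suppose first that $\nu$ has finitely many atoms $\kappa_j$, of weights $c_j^2$. Then Eq. (2.1) results from integrating
$$du_j=-\kappa_j\,[u_j+c_j\nabla V(x)]\,dt+\sqrt{2\kappa_j}\,dW_j,\qquad dx=\sum_jc_j\,du_j .\tag{2.11}$$
The $W_j$ are independent Brownian motions. The initial $u_j\in\mathbb R^d$ are drawn from the standard Gaussian measure $d\Omega(u)$, independently of $x(0)$.

Let $\mathcal H$ be the space of functions $f(x,u)$ obeying (2.6), with
$$\langle f,g\rangle=\int\bar f g\,\rho\,dx\,d\Omega .$$
We write $\|\cdot\|$ for its norm, and $\|\cdot\|_0$ for the equivalent norm obtained by replacing $\rho$ with $1$. Let $\mathcal V$ be the subspace of functions whose first derivatives are in $\mathcal H$. With $\nabla_j=\partial/\partial u_j$, the adjoints are $\nabla_j^\dagger=-\nabla_j+u_j$ and $\nabla_x^\dagger=-\nabla_x+\nabla V$. The generator of (2.11) is $-H$, where
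$$H=\sum_j\kappa_j(\nabla_j+c_j\nabla_x)^\dagger\cdot(\nabla_j+c_j\nabla_x).\tag{2.12}$$
The drift has bounded derivatives, so the semigroup preserves bounded smooth functions with bounded derivatives. On these $H$ is symmetric and nonnegative. Hence $e^{-tH}$ is a self-adjoint contraction, and
$$F_{\rm s}(q,t)=\langle\varphi,e^{-tH}\varphi\rangle,\qquad\varphi=e^{iq\cdot x}.\tag{2.13}$$
By the spectral theorem, this function is completely monotonic.

Appendix A approximates a general $\nu$ by finitely supported measures $\nu_N$ for which $\Phi$, $\mu$ and $F_{\rm s}$ converge. Complete monotonicity passes to pointwise limits. Since $F_{\rm s}(q,0^+)=1$, Bernstein's theorem [11] shows that $F_{\rm s}$ is the Laplace transform of a probability distribution of rates. In particular it is positive.

From now on we work with finitely many modes. We fix $t$, take $N$ large depending on $t$, and let $N\to\infty$ before $t\to\infty$. Under (2.3), Appendix A gives, for $1\le s\le3t$,
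$$C^{-1}s^{\delta-1}\le\mu(s)\le Cs^{\delta-1},\qquad\Psi(s):=\sum_jc_j^2(1-e^{-\kappa_js})^3\ge C^{-1}s^\delta .\tag{2.14}$$
All constants and error terms below are uniform in such $N$.

## 3. A time-dependent representation of the dynamics

The operator $H$ has no term that controls $\nabla_xf$ alone. We produce one by a time-dependent transformation of the modes. The transformation is built from Mehler operators [13], and the general idea is that of weighted energy estimates for the heat equation [14]. The particular weights are what make the argument work here.

### 3.1. The transformation

Fix $0<s_0<t$. For $s_0\le s\le t$, set $\psi_s=e^{-(s-s_0)H}\varphi$, so that
$$F_{\rm s}(q,2t-2s_0)=\|\psi_t\|^2.\tag{3.1}$$
Introduce
$$a_j=e^{-\kappa_js},\qquad b_j=e^{-\kappa_j(2t-s)},\qquad w_j=\Bigl(\frac{1-a_j}{1-b_j}\Bigr)^{1/2}\in(0,1],$$
and define
$$(M_sf)(x,u)=\int f\Bigl(x,\bigl(w_ju_j+\sqrt{1-w_j^2}\,u_j'\bigr)_j\Bigr)\,d\Omega(u').$$
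The operator $M_s$ multiplies a Hermite polynomial of degree $n$ in $u_j$ by $w_j^n$. It is therefore self-adjoint, it commutes with operations on $x$, and
$$\nabla_jM_s=w_jM_s\nabla_j,\qquad\dot M_s=M_s\sum_j\frac{\dot w_j}{w_j}\nabla_j^\dagger\cdot\nabla_j,\qquad M_s\varphi=\varphi,\qquad M_t=1.$$
Consequently $\psi_s=M_sf_s$, and in particular $\psi_t=f_t$, where
$$\partial_sf_s=-H_sf_s,\qquad f_{s_0}=\varphi,\tag{3.2}$$
$$H_s=\sum_j\Bigl[\kappa_j(w_j^{-1}\nabla_j+c_j\nabla_x)^\dagger\cdot(w_j\nabla_j+c_j\nabla_x)+\frac{\dot w_j}{w_j}\nabla_j^\dagger\cdot\nabla_j\Bigr].$$
The existence of $f_s$ and this identification are justified after Eq. (3.6).

### 3.2. The energy identity and the bound at all times

Set
$$r_j=\kappa_j+\frac{\dot w_j}{w_j}=\frac{\kappa_j}2\Bigl(\frac1{1-a_j}+\frac1{1-b_j}\Bigr),\qquad\theta_j=c_j\sqrt{(1-a_j)(1-b_j)}.$$
Direct substitution gives
$$2r_j\theta_j=\kappa_jc_j(w_j+w_j^{-1}),\qquad r_j\theta_j^2=\kappa_jc_j^2\Bigl(1-\frac{a_j+b_j}2\Bigr).$$
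Completing the squares, and using $\mu(s)=\sum_j\kappa_jc_j^2e^{-\kappa_js}$, we obtain
$${\rm Re}\langle f,H_sf\rangle=\mathcal E_s(f)+D(s)\|\nabla_xf\|^2,\tag{3.3}$$
with
$$\mathcal E_s(f)=\sum_jr_j\|(\nabla_j+\theta_j\nabla_x)f\|^2,\qquad D(s)=\frac{\mu(s)+\mu(2t-s)}2.\tag{3.4}$$
This identity holds for every potential. We shall use
$$r_j\ge\max\Bigl(\kappa_j,\frac1{2s}\Bigr),\qquad\theta_j^2\ge c_j^2(1-a_j)^2,\qquad\frac{\mu(s)}2\le D(s)\le\mu(s),\tag{3.5}$$
as well as
$$J(s):=\int_0^sD=\tfrac12\bigl[\Phi(s)+\Phi(2t)-\Phi(2t-s)\bigr],\qquad J(t)=\tfrac12\Phi(2t).\tag{3.6}$$

By (3.3), the forms $\langle g,H_sf\rangle$ are coercive on $\mathcal V$ after addition of $\langle g,f\rangle$. They are also bounded on $\mathcal V$ and continuous in $s$. For such forms, Lions' theorem [15] gives a unique solution in $L^2(\mathcal V)$ with derivative in $L^2(\mathcal V')$, and this solution satisfies $d\|f\|^2/ds=2{\rm Re}\langle f,\partial_sf\rangle$. The function $M_sf_s$ belongs to the same class and solves $\partial_s\psi=-H\psi$. Since $H\ge0$, it equals $\psi_s$.

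Now $\|\nabla_xf\|^2\ge\lambda(q)\|f\|^2$, by the definition of $\lambda(q)$ applied at each $u$. Equations (3.1)–(3.3) give
$$F_{\rm s}(q,2t-2s_0)\le\exp\bigl\{-\lambda(q)[\Phi(2t-s_0)-\Phi(s_0)]\bigr\}.$$
Letting $s_0\to0$, then $N\to\infty$, completes the proof of (I).

In the rest of the paper, $s_0=1$. This shift is harmless because $\Phi(2t)-\Phi(2t-2)\to0$.

### 3.3. The free solutions

Introduce the coordinate
$$X=x-\sum_j\theta_j(s)\,u_j.$$
In the variables $(X,u)$, the operator $\nabla_j+\theta_j\nabla_x$ is the derivative with respect to $u_j$ at fixed $X$. Also $\nabla_x=\nabla_X$ and $dx\,d\Omega=dX\,d\Omega$.

Fix a decomposition (2.4). For a list $\beta=(\beta_j)$ of complex numbers, define
$$\chi_\beta=\exp\Bigl[ik\cdot\Bigl(x-\sum_j\beta_ju_j\Bigr)+\frac{k^2}2\sum_j\beta_j^2\Bigr].$$
With $|\beta|^2=\sum_j|\beta_j|^2$, Gaussian integration gives
$$\|\chi_\beta\|=e^{k^2|\beta|^2/2},\qquad\langle\chi_\beta,\varphi\rangle=\rho_G,\qquad M_s\chi_\beta=\chi_{(w_j\beta_j)}.\tag{3.7}$$
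Put $\beta_j(\sigma)=c_j(1-e^{-\kappa_j\sigma})$ and $\psi^0_\sigma=e^{-k^2\Phi(\sigma)}\chi_{\beta(\sigma)}$. From (2.12),
$$(\partial_\sigma+H)\psi_\sigma^0=i\mu(\sigma)\,(k\cdot\nabla V)\,\psi^0_\sigma .\tag{3.8}$$
Since $w_j\beta_j(2t-s)=\theta_j$ and $|\theta|^2=\Phi(s)+\Phi(2t-s)-\Phi(2t)$, we have
$$e^{k^2\Phi(2t)}M_s\psi^0_{2t-s}=e^{k^2J(s)}e^{ik\cdot X}.\tag{3.9}$$
Finally, $H\chi_c=0$ for $c=(c_j)$. This yields the conservation law
$$\langle\chi_c,\psi_t\rangle=\rho_G .\tag{3.10}$$

## 4. The scattering function at large times

### 4.1. Averaging of the potential

A function with small $\mathcal E_s$ depends mostly on $X$. At fixed $X$, the position $x$ is spread over many cells, so periodic functions of $x$ average out.

The precise statement is proved in Appendix B. Let $p$ be smooth and periodic, with $\int p\,dx=0$. For $1\le s\le t$ and $f,g\in\mathcal V$,
$$\Bigl|\int p(x)\,\bar fg\,dx\,d\Omega\Bigr|\le C_p\Bigl[\|f\|\,\mathcal E_s(g)^{1/2}+\|g\|\,\mathcal E_s(f)^{1/2}+\mu(s)\|f\|\|g\|\Bigr].\tag{4.1}$$
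The constant $C_p$ does not depend on $q$.

Expand $f=\sum_{Q\in q+\Lambda^*}f_Q(u)e^{iQ\cdot X}$, and let $\Pi$ retain the terms with $|Q|=|k|$. Write
$$\Delta_s(f)=\|f\|\bigl[\mathcal E_s(f)^{1/2}+\mu(s)\|f\|\bigr].$$
We claim that
$$\|\nabla_xf\|^2\ge k^2\|f\|^2+\varepsilon_q\|f-\Pi f\|_0^2-C\Delta_s(f),\tag{4.2}$$
where $\varepsilon_q>0$ and $C$ is independent of $q$.

To prove this, define $K$ by $K^2\min\rho=1+\max_{k'\in\mathcal B}k'^2$. Split $f=f_<+f_>$ according to whether $|Q|\le K$ or $|Q|>K$. Fourier multipliers in $X$ commute with derivatives in $u$ at fixed $X$. Hence $f_>$, $f_<$, and the first two $X$-derivatives of $f_<$ all have norm at most $C\|f\|$ and energy $\mathcal E_s$ at most $C\mathcal E_s(f)$.

Applying (4.1) with $p=\rho-1$ gives
$$\|f\|^2=\|f\|_0^2+O(\Delta_s(f)),\qquad\|\nabla_xf_<\|^2=\|\nabla_xf_<\|_0^2+O(\Delta_s(f)).$$
Orthogonality for the weight $1$, an integration by parts, and (4.1) give
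$$\langle\nabla_xf_<,\nabla_xf_>\rangle=-\int\bigl[(\rho-1)\nabla_x^2\bar f_<+\nabla\rho\cdot\nabla_x\bar f_<\bigr]f_>\,dx\,d\Omega=O(\Delta_s(f)).$$
Lastly, $\|\nabla_xf_>\|^2\ge(k^2+1)\|f_>\|_0^2$. Adding these relations proves (4.2), because $k^2$ is the smallest value of $Q^2$ and is isolated.

### 4.2. The upper bound

Set $g_s=e^{k^2J(s)}f_s$. Insert (4.2) into (3.3), and use
$$C\mu(s)\Delta_s(g)\le\mathcal E_s(g)+C'\mu(s)^2\|g\|^2.$$
The result is
$$\frac d{ds}\|g_s\|^2\le C\mu(s)^2\|g_s\|^2-\mathcal E_s(g_s)-\varepsilon_q\,\mu(s)\|g_s-\Pi g_s\|_0^2 .\tag{4.3}$$
We have $\|g_1\|\le e^{k^2\Phi(1)}$, $\int_1^t\mu^2\le CR(t)$, and
$$\|g_t\|^2=e^{k^2\Phi(2t)}F_{\rm s}(q,2t-2).\tag{4.4}$$
Gronwall's inequality now proves (2.8).

### 4.3. The amplitude for $\delta<1/2$

In this range $\mu^2$ is integrable at infinity. Equation (4.3) therefore gives
$$\|g_s\|\le C,\qquad\int_1^t\Bigl[\mathcal E_s(g_s)+\mu(s)\|g_s-\Pi g_s\|_0^2\Bigr]ds\le C,\tag{4.5}$$
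$$\|g_t\|^2\le\|g_s\|^2+Cs^{2\delta-1}.\tag{4.6}$$

For each of the finitely many decompositions (2.4), consider
$$A_k(s)=\langle e^{ik\cdot X},g_s\rangle=e^{k^2\Phi(2t)}\langle\psi^0_{2t-s},\psi_s\rangle,$$
where the second equality follows from (3.9). By (3.7),
$$A_k(1)=e^{k^2[\Phi(2t)-\Phi(2t-1)]}\rho_G.$$
Next use (3.8) and (3.9), then (4.1) with $p=k\cdot\nabla\rho$. Since $\mathcal E_s(e^{ik\cdot X})=0$,
$$|A_k'(s)|=\mu(2t-s)\,\bigl|\langle(k\cdot\nabla V)e^{ik\cdot X},g_s\rangle\bigr|\le C\mu(t)\bigl[\mathcal E_s(g_s)^{1/2}+\mu(s)\bigr].$$
The Cauchy–Schwarz inequality and (4.5) yield, uniformly for $1\le s\le t$,
$$A_k(s)=\rho_G+O(t^{\delta-1/2}).\tag{4.7}$$

The functions $e^{ik\cdot X}$ have norm one. Their mutual scalar products are at most $\exp[-|k-k'|^2\Psi(s)/2]$ in modulus, so they are asymptotically orthonormal for $s\ge\sqrt t$. By (4.7), the orthogonal projection of $g_s$ on their span then has squared norm $S(q)+o(1)$. In particular,
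$$\|g_t\|^2\ge S(q)+o(1).$$

For the reverse inequality, note that $\mu(s)\ge1/(Cs)$. By (4.5), there is an $s\in[\sqrt t,t]$ such that
$$s\,\mathcal E_s(g_s)+\|g_s-\Pi g_s\|_0^2\le\frac C{\ln t}.$$
Let $g_s^{\rm av}(X)$ be the Gaussian average of $g_s$ over $u$ at fixed $X$. The Gaussian Poincaré inequality and $r_j\ge1/(2s)$ give
$$\|g_s-g_s^{\rm av}\|_0^2\le Cs\,\mathcal E_s(g_s).$$
Thus $g_s$ is within $o(1)$ of $\Pi g_s^{\rm av}$, which lies in the span of the $e^{ik\cdot X}$. It follows that $\|g_s\|^2=S(q)+o(1)$. By (4.6), $\|g_t\|^2\le S(q)+o(1)$. Together with (4.4), this proves (III).

## 5. The lower bound for arbitrary $\delta$

For $\delta\ge1/2$, estimate (4.7) is not available. We start instead from the conserved overlap (3.10). It gives no useful bound directly, since $\|\chi_c\|$ diverges as $N\to\infty$. We therefore connect it analytically to an overlap with a function of controlled norm.

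Throughout this section, $q=k+G$ with $k\in\mathcal B$ and $\rho_G\ne0$.

### 5.1. An auxiliary complex drift

For a continuous function $y:[1,t]\to\mathbb C$, let $f^y$ solve
$$\partial_sf^y=-H_sf^y-iy(s)\,k\cdot\nabla_xf^y,\qquad f_1^y=\varphi.\tag{5.1}$$
Lions' theorem still applies. The solution is obtained by inverting an operator that is affine in $y$, so it depends holomorphically on $y$. With $X$ taken at $s=t$, define
$$\mathcal A[y]=\exp\Bigl\{k^2\Bigl[\tfrac12\Phi(2t)-\int_1^ty\Bigr]\Bigr\}\,\langle e^{ik\cdot X},f_t^y\rangle.\tag{5.2}$$

For a complex list $\alpha=(\alpha_j)$, set $y_\alpha(s)=\sum_j\kappa_jc_j\alpha_je^{-\kappa_j(t-s)}$. Then
$$\langle\chi_{\beta(t)},f_t^{y_\alpha}\rangle=\langle\chi_{\beta(t)+\bar\alpha},\psi_t\rangle.\tag{5.3}$$
Both sides are entire in $\alpha$, so it suffices to check (5.3) for purely imaginary $\alpha$. The vectors $m_j=i\alpha_jk$ are then real. By (2.12), the translated function
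$$\tilde\psi_s(x,u)=\psi_s\bigl(x,(u_j+m_je^{-\kappa_j(t-s)})_j\bigr)$$
solves $\partial_s\tilde\psi=-H\tilde\psi-iy_\alpha k\cdot\nabla_x\tilde\psi$, with $\tilde\psi_1=\varphi$. So does $M_sf_s^{y_\alpha}$.

The extra drift is real. After an integration by parts, it contributes only a bounded multiple of $\|\tilde\psi\|^2$ to the energy identity, so the solution is unique. Hence $f_t^{y_\alpha}=\tilde\psi_t$. The change of variables $u_j\to u_j-m_j$ in the Gaussian integral gives (5.3).

At $s=t$ we have $\theta=\beta(t)$. Also $\int_1^ty_\alpha=\beta(t-1)\cdot\alpha$. Therefore
$$\mathcal A[y_\alpha]=\exp\Bigl\{k^2\Bigl[\tfrac12\Phi(2t)-\beta(t-1)\cdot\alpha-\tfrac12|\beta(t)|^2\Bigr]\Bigr\}\langle\chi_{\beta(t)+\bar\alpha},\psi_t\rangle.\tag{5.4}$$

This formula has two consequences. First, $\alpha=c-\beta(t)$ corresponds to $y_\alpha(s)=\mu(2t-s)$, and (3.10) gives
$$\bigl|\mathcal A[\mu(2t-\cdot)]\bigr|=e^{k^2[\Phi(2t)-\Phi(2t-1)]}|\rho_G|\ge|\rho_G|.\tag{5.5}$$
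Second, apply the Cauchy–Schwarz inequality to (5.4), using (3.7) and $|\beta(t)-\beta(t-1)|^2\le\Phi(1)$. For every $\alpha$,
$$|\mathcal A[y_\alpha]|^2\le C\,e^{2k^2|\alpha|^2}\,e^{k^2\Phi(2t)}F_{\rm s}(q,2t-2).\tag{5.6}$$

### 5.2. Two bounds on $\mathcal A$

Suppose that $|y(s)|\le4\mu(s)$, and write $f=f^y$. From (3.3),
$$\frac12\frac d{ds}\|f\|^2\le-D\|\nabla_xf\|^2+|y||k|\,\|f\|\|\nabla_xf\|\le C\mu(s)\|f\|^2.$$
This gives the rough bound
$$|\mathcal A[y]|\le e^{Ct^\delta}.\tag{5.7}$$

For a finer bound, set $z(s)={\rm Re}\,y(s)/[2D(s)]$ and suppose in addition that
$$(1-z(s))\,k\in\mathcal B,\qquad1\le s\le t.\tag{5.8}$$
Completing the square in the energy identity gives
$$\frac12\frac d{ds}\|f\|^2=-\mathcal E_s(f)-D\|(\nabla_x-izk)f\|^2+Dz^2k^2\|f\|^2-\frac{{\rm Im}\,y}2\int(k\cdot\nabla\rho)|f|^2dx\,d\Omega.$$
By (4.1), the last term is $O(\mu(s)\Delta_s(f))$.

Apply (4.2) to $e^{-izk\cdot X}f$. This function has the same norm and the same $\mathcal E_s$ as $f$. Its wavevector is $q-zk$, whose distance to $\Lambda^*$ equals $|1-z||k|$ by (5.8). Thus
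$$\|(\nabla_x-izk)f\|^2\ge(1-z)^2k^2\|f\|^2-C\Delta_s(f).$$
Absorbing the error terms as in Subsection 4.2, we get
$$\frac d{ds}\|f\|^2\le\bigl[-2k^2(D-{\rm Re}\,y)+C\mu(s)^2\bigr]\|f\|^2.$$
Under (5.8), we conclude that
$$|\mathcal A[y]|\le e^{CR(t)}.\tag{5.9}$$

### 5.3. Analytic interpolation

Let $t'=(1+\eta)t$, and consider the family
$$Y_\zeta(s)=\mu(2t-s)-\zeta\,\mu(t+t'-s),\qquad|\zeta|\le\varrho,$$
where $0\le\eta\le1$ and $1<\varrho\le2$. Then $|Y_\zeta|\le3\mu(s)$ and $z\le3/2$. The zone $\mathcal B$ is convex and symmetric, so the following choices ensure (5.8).

* If $k$ is in the interior of $\mathcal B$, take $\eta=0$ and choose $\varrho$ with $\varrho k\in\mathcal B$. Then $-1/2\le1-z\le\varrho$.
* If $k$ is on the boundary, fix any $\eta\in(0,1]$ and take $\varrho=(1+\eta/2)^{(1-\delta)/2}$. The asymptotic form of $\mu$ gives $\mu(2t-s)\ge\varrho\,\mu(t+t'-s)$ on $[1,t]$ for large $t$. Then $-1/2\le1-z\le1$.

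Constants may now depend on $\eta$. The function $\zeta\mapsto\mathcal A[Y_\zeta]$ is holomorphic. It is bounded by $e^{CR(t)}$ on $|\zeta|\le\varrho$, and by (5.5) its modulus at $0$ is at least $|\rho_G|$. Let $\mathcal M$ be its maximum modulus on $|\zeta-1|\le t^{-5}$.

The map $\zeta\mapsto\varrho(\zeta-1)/(\varrho^2-\zeta)$ sends $|\zeta|\le\varrho$ onto the unit disc, with $1\mapsto0$ and $0\mapsto-1/\varrho$. The image of $|\zeta-1|\le t^{-5}$ contains the centred disc of radius $t^{-5}/3$. Hadamard's three-circles theorem gives
$$|\rho_G|\le\mathcal M^{h}e^{(1-h)CR(t)},\qquad h=\frac{\ln\varrho}{\ln(3t^5)}.$$
Hence there is a $\zeta$ such that
$$|\zeta-1|\le t^{-5},\qquad|\mathcal A[Y_\zeta]|\ge e^{-CR(t)\ln t}.\tag{5.10}$$

### 5.4. Return to the scattering function

To use (5.6), we must replace $Y_\zeta$ by some $y_\alpha$ with $|\alpha|$ under control. Appendix C constructs, for large $t$, a list $\alpha'$ satisfying
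$$|\alpha'|\le t^5,\qquad\sup_{1\le s\le t}\bigl|y_{\alpha'}(s)-\mu(t+t'-s)\bigr|\le e^{-t}\mu(t).\tag{5.11}$$
Take $\alpha=\beta(t')-\beta(t)+(1-\zeta)\alpha'$. We have $y_{\beta(t')-\beta(t)}=Y_1$ and
$$|\beta(t')-\beta(t)|^2\le\sum_jc_j^2(\eta\kappa_jt)^2e^{-2\kappa_jt}\le\eta^2t\mu(t).$$
It follows that
$$|\alpha|^2\le2\eta^2t\mu(t)+2,\qquad|y_\alpha(s)-Y_\zeta(s)|\le e^{-t}\mu(s).$$

By (5.7), the entire function $\xi\mapsto\mathcal A[Y_\zeta+\xi(y_\alpha-Y_\zeta)]$ is bounded by $e^{Ct^\delta}$ on $|\xi|\le e^t$. Schwarz's lemma gives
$$|\mathcal A[y_\alpha]-\mathcal A[Y_\zeta]|\le2e^{Ct^\delta-t},$$
which is negligible compared with the lower bound (5.10). Inserting the result into (5.6), we obtain
$$\ln F_{\rm s}(q,2t-2)\ge-k^2\Phi(2t)-4k^2\eta^2t\mu(t)-CR(t)\ln t.\tag{5.12}$$

For interior $k$ we have $\eta=0$, and (5.12) is (2.9). For $k$ on the boundary, divide by $t^\delta$, let $t\to\infty$, and then let $\eta\to0$. Combined with (2.8), this proves (1.3) in both cases and completes the proof of (II).

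## 6. The relaxation times distribution associated with $F_{\rm s}(q,t)$

Let $q\notin\Lambda^*$. By (2.7), $F_{\rm s}(q,t)$ tends to zero, so its rates distribution has no atom at the origin. There is therefore a unique probability measure $P_q$ on $(0,\infty)$ such that
$$F_{\rm s}(q,t)=\int_0^\infty e^{-t/\tau}\,P_q(d\tau).\tag{6.1}$$

### 6.1. Large relaxation times

De Bruijn's Tauberian theorem [16, Thm. 4.12.9] applies to any mixture of the form (6.1). For $a>0$ and $0<\delta<1$, it states that $-\ln F_{\rm s}\sim at^\delta$ as $t\to\infty$ if and only if
$$-\ln P_q([\tau,\infty))\sim(1-\delta)\,[a(\delta\tau)^\delta]^{1/(1-\delta)},\qquad\tau\to\infty.$$
Whenever $S(q)>0$, formula (1.3) thus yields
$$-\ln P_q([\tau,\infty))\sim(1-\delta)\left[\frac{{\rm dist}(q,\Lambda^*)^2\,(\delta\tau)^\delta}{\Gamma(1+\delta)}\right]^{1/(1-\delta)}.\tag{6.2}$$
The right-hand side depends on the potential only through its lattice. In particular, all moments of the relaxation time are finite.

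### 6.2. Small relaxation times

Consider the power law kernel. By (2.1), the displacement differs from $B(t)$ by at most $\Phi(t)\max|\nabla V|$. Since $F_{\rm s}$ is real, expanding the cosine gives
$$1-F_{\rm s}(q,t)=q^2\Phi(t)+O(\Phi(t)^{3/2}),\qquad t\to0.$$
By Karamata's theorem [16, Cor. 8.1.7], the relation $1-F_{\rm s}\sim at^\delta$ as $t\to0$ is equivalent to $P_q((0,\tau))\sim a\tau^\delta/\Gamma(1-\delta)$ as $\tau\to0$. Hence
$$P_q((0,\tau))\sim\frac{\sin\delta\pi}{\delta\pi}\,q^2\tau^\delta,\qquad\tau\to0.\tag{6.3}$$
This is the integrated form of the free result, Eq. (5.30) of [1]. The two ends of the distribution thus have the free form, with wavevector $q$ at small $\tau$ and $k$ at large $\tau$.

## 7. Conclusion

The stretched exponential relaxation found in [1] for a free particle persists in smooth periodic potentials of any height. A relaxation times distribution exists at every $q\notin\Lambda^*$. When $S(q)>0$, the decay constant and the tail of that distribution are exactly those of a free particle with the folded wavevector. For $\delta<1/2$, inside the first zone, even the ratio of the scattering function to its free value tends to one. This contrasts with memoryless diffusion, where the rate $\lambda(q)$ depends on the barriers.

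The constants in our error terms do depend on the barriers, which is compatible with the long transients observed in [7]. We have not treated inertia. We have not shown that the error terms for $\delta\ge1/2$ are optimal. When $S(q)=0$ we obtain only upper bounds. Some condition is needed there, since (1.3) fails outside the first zone for $V=0$.

## Appendix A. Approximation by finitely many modes

Set $\kappa^{(N)}=4^{-N}\lfloor4^N\kappa\rfloor$ for $2^{-N}\le\kappa\le2^N$, and $\kappa^{(N)}=0$ otherwise. On that interval, $\kappa/2\le\kappa^{(N)}\le\kappa$. Let $\nu_N$ be the image under $\kappa\mapsto\kappa^{(N)}$ of the restriction of $\nu$ to the interval. Then $\Phi_N\le\Phi$ and $\mu_N(s)\le\mu(s/2)$.

By dominated convergence, $\Phi_N$, $\mu_N$ and $\Psi_N$ converge pointwise, and $\mu_N\to\mu$ in $L^1(0,t)$. These functions are monotonic with continuous limits, so they converge uniformly on $[1,3t]$. The limit of $\Psi_N(s)$ is positive and at least $(1-e^{-1})^3\nu([1/s,\infty))$. With (2.3), this gives (2.14) for $N$ large depending on $t$.

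To compare the trajectories, let $W$ be an $\mathbb R^d$-valued white noise of intensity $ds\,\nu(d\kappa)$, and realize
$$B(t)=\iint h_t^\kappa(s)\,W(ds,d\kappa),\qquad h^\kappa_t(s)=\sqrt{2\kappa}\,\bigl[e^{-\kappa(t-s)}1_{s<t}-e^{\kappa s}1_{s<0}\bigr].$$
Define $B_N$ by replacing $h_t^\kappa$ with $h_t^{\kappa^{(N)}}$. The map $\kappa\mapsto h_t^\kappa$ is continuous in $L^2(ds)$, and $\int(h_t^\kappa)^2ds=2(1-e^{-\kappa t})$. Dominated convergence gives $B_N(t)\to B(t)$ in mean square.

Let $x_N$ solve (2.1) with $B_N$, $\mu_N$ and the same $x(0)$. The function $\epsilon(t)=\limsup_N\langle|x_N(t)-x(t)|\rangle$ is locally bounded. By Fatou's lemma,
$$\epsilon(t)\le C\int_0^t\mu(t-s)\,\epsilon(s)\,ds.$$
Iterating over intervals of length $t_1$ with $C\Phi(t_1)<1$ shows that $\epsilon=0$. The scattering functions therefore converge at every $t$.

## Appendix B. Proof of the averaging estimate (4.1)

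The Fourier series of $p$ converges absolutely and has no constant term. It suffices to treat $p=e^{iG\cdot x}$, with a constant uniform in $G\in\Lambda^*\setminus\{0\}$. By density, we may take $f$ and $g$ smooth.

Work in the variables $(X,u)$, and write $\partial_j$ for the derivative in $u_j$ at fixed $X$. Define
$$E_\tau(u)=\exp\Bigl[iG\cdot\sum_j\theta_je^{-r_j\tau}u_j-\Theta(\tau)\Bigr],\qquad\Theta(\tau)=\frac{G^2}2\sum_j\theta_j^2(1-e^{-2r_j\tau}).$$
Then $e^{iG\cdot x}=e^{iG\cdot X}E_0$ and $\partial_\tau E_\tau=\sum_jr_j(\partial_j-u_j)\cdot\partial_jE_\tau$. With $Z=\bar fg\,e^{iG\cdot X}$, Gaussian integration by parts gives
$$\int ZE_0\,d\Omega=\int ZE_s\,d\Omega+\int_0^sd\tau\sum_jr_j\int\partial_jZ\cdot\partial_jE_\tau\,d\Omega.\tag{B.1}$$

By (3.5), $\Theta(\tau)\ge G^2\Psi(\tau)/2$ for $\tau\le s$. Using (2.14),
$$|E_s|\le e^{-s^\delta/C}\le C'\mu(s).$$
After integration over $X$, the first term on the right of (B.1) is thus at most $C\mu(s)\|f\|\|g\|$.

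For the second term, the inequality $2r\tau e^{-2r\tau}\le1-e^{-2r\tau}$ gives the pointwise bound
$$\sum_jr_j|\partial_jE_\tau|^2\le\frac{\Theta(\tau)}\tau\,e^{-2\Theta(\tau)}\le\frac{e^{-\Theta(\tau)}}\tau.$$
By (2.14), $\int_0^s\tau^{-1/2}e^{-\Theta(\tau)/2}d\tau\le C$. The Cauchy–Schwarz inequality then bounds the second term, integrated over $X$, by
$$C\int\Bigl(\sum_jr_j|\partial_jZ|^2\Bigr)^{1/2}dX\,d\Omega\le C'\bigl[\|f\|\,\mathcal E_s(g)^{1/2}+\|g\|\,\mathcal E_s(f)^{1/2}\bigr].$$
This proves (4.1).

## Appendix C. Construction of the list $\alpha'$ in (5.11)

The choice $\alpha'_j=c_je^{-\kappa_jt'}$ would reproduce $\mu(t+t'-s)$ exactly, but the slowest modes make its norm diverge as $N\to\infty$. We remove these modes and compensate by matching moments.

Let $n=\lceil t\rceil$ and $\kappa_*=1/(2n^2t)$. For a real polynomial $P$ of degree less than $n$, expansion in Legendre polynomials gives
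$$\sup_{[0,1/t]}P^2\le n^2t\int_0^{1/t}P^2d\kappa.$$
Consequently $[0,\kappa_*]$ carries at most half of this integral, and
$$\sup_{[0,1/t]}P^2\le2n^2t\int_{\kappa_*}^{1/t}P^2d\kappa.$$
For large $t$, the density of $\nu$ exceeds $1$ on $(0,1/t]$. At fixed $t$, the quadratic forms $\int_{\kappa_*}^{1/t}P^2d\nu_N$ converge on this finite-dimensional space of polynomials. For large $N$, with $I=\{j:\kappa_*\le\kappa_j\le1/t\}$, we therefore have
$$\sup_{[0,1/t]}P^2\le3n^2t\sum_{j\in I}c_j^2P(\kappa_j)^2.\tag{C.1}$$

Consider the linear form
$$\ell(P)=\sum_{\kappa_j<\kappa_*}\kappa_jc_j^2e^{-\kappa_jt'}P(\kappa_j).$$
It satisfies $|\ell(P)|\le\mu(t)\sup_{[0,1/t]}|P|$. By (C.1) and the Riesz representation theorem, there is a real list $\omega$ supported in $I$ such that
$$\ell(P)=\sum_{j\in I}\omega_jc_jP(\kappa_j)\quad(\deg P<n),\qquad|\omega|\le(3n^2t)^{1/2}\mu(t).$$
Set $\alpha_j'=c_je^{-\kappa_jt'}+\omega_j/\kappa_j$ for $\kappa_j\ge\kappa_*$, and $\alpha_j'=0$ otherwise. Since
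$$\sum_{\kappa_j\ge\kappa_*}c_j^2e^{-\kappa_jt}\le\frac{\mu(t)}{\kappa_*}\le Ct^3,\tag{C.2}$$
we get $|\alpha'|\le Ct^{9/2}\le t^5$ for large $t$.

With $\sigma=t-s$,
$$y_{\alpha'}(s)-\mu(t'+\sigma)=\sum_{j\in I}\omega_jc_je^{-\kappa_j\sigma}-\ell(e^{-\kappa\sigma}).$$
The right-hand side vanishes if $e^{-\kappa\sigma}$ is replaced by its Taylor polynomial of degree $n-1$ in $\kappa$. On $[0,1/t]$ the remainder is at most $1/n!$. By (C.2), the difference is therefore at most $Ct^3\mu(t)/n!$, which is less than $e^{-t}\mu(t)$ for large $t$. This proves (5.11).
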